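\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{defin}{Definition}

\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cK{{\mathcal K}}
\newcommand\cN{{\mathcal N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}

\title{Multicolor Ramsey problems for Berge paths and tight cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $t$-tight Berge path is a sequence of distinct vertices together with distinct hyperedges, one containing each set of $t$ consecutive vertices. Write $B^r_tP_n$ for the family of $r$-uniform such paths with a sequence of length $n$. The case $t=2$ gives Berge paths, and $t=r$ gives the tight path.

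We determine the $c$-color Ramsey number of this family, for all $c$, $r$ and $t$, up to a factor polylogarithmic in $r$. With $s=r-t+1$ and an absolute constant $\gamma>0$, we show that for large $n$
\[\gamma\left(c/\log^8 r\right)^{1/s}n\le R^c(B^r_tP_n)\le (c^{1/s}+o(1))n.\]
In particular, the Ramsey numbers of tight paths, and of tight cycles of length divisible by $r$, are $cn$ up to a factor $O(\log^8r)$. Thus polylogarithmically many colors can confine every monochromatic tight path to a vanishing fraction of the vertices, although some monochromatic matching must cover almost all of them. The method also gives a negative answer to a question of Dranishnikov and Sapir on colorings of $\Z^d$.
\end{abstract}

\section{Introduction}

By Ramsey's theorem, a fixed hypergraph appears in a single color in every coloring of a large enough complete hypergraph with a given number of colors. For paths, a linear number of vertices is enough, and the problem is to find the coefficient. We study how this coefficient depends on the uniformity and on the number of colors.

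We begin with notation. An $r$-uniform hypergraph is called an \textit{$r$-graph}, and $\cK_N^r$ is the complete $r$-graph on $N$ vertices. For a family $\mathbf H$ of $r$-graphs, $R^c(\mathbf H)$ is the least $N$ for which every $c$-coloring of the hyperedges of $\cK_N^r$ contains a monochromatic member of $\mathbf H$. Logarithms are to base 2. The constants implied by $O(\cdot)$ are absolute, while $o(1)$ refers to the number of vertices tending to infinity with all other parameters fixed.

Let $2\le t\le r$. Following Dorbec, Gravier and S\'ark\"ozy \cite{dgs}, a \textit{$t$-tight Berge path} consists of distinct vertices $v_1,\dots,v_n$ and distinct hyperedges $H_1,\dots,H_{n-t+1}$ such that $H_i$ contains the \textit{window} $\{v_i,\dots,v_{i+t-1}\}$. The $r$-uniform ones form the family $B^r_tP_n$. Using all $n$ cyclic windows gives the family $B^r_tC_n$ of cycles. For $t=2$ these are the Berge copies of the graphs $P_n$ and $C_n$. For $t=r$ they are the \textit{tight path} $P_n^r$ and the \textit{tight cycle} $C_n^r$.

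General Ramsey problems for Berge hypergraphs were introduced by Gerbner, Methuku, Omidi and Vizer \cite{gmov}, and independently in \cite{agy,stwz}; see \cite{g,p} for later work on cliques. Cycles had been considered earlier. Omidi \cite{o} proved the conjecture of Gy\'arf\'as, Lehel, S\'ark\"ozy and Schelp \cite{glss} that $R^{r-1}(B^r_2C_n)=n$ for large $n$, and Gy\'arf\'as and S\'ark\"ozy \cite{gs} showed $R^3(B^3_2C_n)=(5/4+o(1))n$. With many colors, the Ramsey number of Berge paths has order $c^{1/(r-1)}n$. This follows from the Tur\'an bound of \cite{gkl} and colorings with small components coming from affine spaces (see \cite{fg}).

Much less is known when $t$ is close to $r$. For two colors and $r\mid n$, we have $R^2(C_n^r)=(1+1/r+o(1))n$, and the same holds for $P^r_n$. This is due to Haxell, \L uczak, Peng, R\"odl, Ruci\'nski and Skokan \cite{h} for $r=3$, to Lo and Pfenninger \cite{lp} for $r=4$, and to Pfenninger \cite{pf} in general. The answer is asymptotically the Ramsey number of a matching on $n$ vertices. For arbitrary $c$ and $r$, the best general bounds known to us are
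\begin{equation}\label{old}
\left(1+\frac{c-1}{r}-o(1)\right)n\le R^c(P_n^r)\le (c+o(1))n .
\end{equation}
The lower bound is again the value for matchings, found by Alon, Frankl and Lov\'asz \cite{afl}. The upper bound follows by applying a theorem of Allen, B\"ottcher, Cooley and Mycroft \cite{abcm} to the largest color class. The two sides differ by a factor of order $\min\{c,r\}$.

\subsection*{New results}

The lower bound in (\ref{old}) is sharp for two colors. We show that in general the upper bound is close to the truth, and we prove the corresponding statement for every $t$.

\begin{thm}\label{main}
There is an absolute constant $\gamma>0$ with the following property. Let $c\ge2$, $2\le t\le r$ and $s=r-t+1$, and let $n$ be large enough.
\begin{enumerate}
\item[\textbf{(i)}] We have $R^c(B^r_tP_n)\ge \gamma\,(c/\log^8r)^{1/s}\,n$.
\item[\textbf{(ii)}] If $c\ge (r^{11}/\gamma)^s$, then $R^c(B^r_tP_n)\ge \gamma\, c^{1/s}n$.
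\item[\textbf{(iii)}] We have $R^c(B^r_tP_n)\le (c^{1/s}+o(1))n$.
\end{enumerate}
\end{thm}

The main part is \textbf{(i)}. If $s\ge\log\log r$, or if \textbf{(ii)} applies, then the bounds agree up to an absolute constant factor. The lower bounds also hold for $B^r_tC_n$, since a cycle contains a path. For $t=r$ we obtain the following.

\begin{corollary}\label{tight}
Let $c\ge2$ and $r\ge3$, and let $n$ be a large multiple of $r$. Then
\[\frac{\gamma\, cn}{\log^8r}\le R^c(P_n^r)\le R^c(C_n^r)\le (c+o(1))n.\]
\end{corollary}

For example, let $c=\lceil\log^9r\rceil$ and let $N$ be large. By \cite{afl}, every $c$-coloring of $\cK_N^r$ has a monochromatic matching that misses only $O(N\log^9r/r)$ vertices. By Corollary \ref{tight}, there is a $c$-coloring in which every monochromatic tight path has only $O(N/\log r)$ vertices.

Our colorings are obtained by coloring lattice points. Call $x,y\in\Z^d$ \textit{$\lambda$-adjacent} if $\|x-y\|_1\le\lambda$. The \textit{$\lambda$-components} of a set are its connected components under this relation. How many colors are needed to color $\Z^d$ so that the monochromatic $\lambda$-components have bounded diameter? Two colors suffice for $\lambda=1$. For every $\lambda$, $d+1$ colors suffice, and by Lebesgue's covering theorem this is optimal for $\lambda\ge d$. In their work on the dimension growth of groups, Dranishnikov and Sapir \cite{ds} asked whether, for some fixed $\lambda$, the number of colors must grow at least like a power of $d$. The answer is no.

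\begin{thm}\label{lattice}
For all integers $d\ge2$ and $\lambda\ge1$, there is a coloring of $\Z^d$ with $O((\lambda\log d)^8)$ colors whose monochromatic $\lambda$-components have uniformly bounded diameter.
\end{thm}

Section \ref{prel} contains some tools and the reduction to lattice points. In Section \ref{latt} we prove our main lemma and deduce Theorem \ref{lattice}. The lower bounds of Theorem \ref{main} are proved in Section \ref{low}, and the upper bounds in Section \ref{upp}.

\section{Preliminaries}\label{prel}

The first two lemmas are versions of standard facts on low diameter decompositions, which go back to Linial and Saks \cite{ls}. The use of a random order is due to Calinescu, Karloff and Rabani \cite{ckr}, and the local lemma is applied as in the work of Krauthgamer and Lee \cite{kl}.

\begin{lemma}\label{order}
Suppose that each vertex $x$ of a graph has two non-empty subsets $I(x)\subseteq J(x)$ of a finite set $\Omega$, and that $I(x)\subseteq J(y)$ whenever $x$ and $y$ are adjacent. Order $\Omega$ uniformly at random, and call $x$ \emph{settled} if the first element of $J(x)$ lies in $I(x)$. Then $x$ is settled with probability $|I(x)|/|J(x)|$. Moreover, on every connected set of settled vertices, the sets $I(x)$ have a common element.
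\end{lemma}

\begin{proof}
The first statement is clear. If $x$ and $y$ are adjacent and settled, then the first element of $J(x)$ lies in $J(y)$ and vice versa, so these two elements are equal.
\end{proof}

\begin{lemma}\label{growth}
Let $h\ge1$ be an integer, and suppose that every ball of radius $2h$ in a finite graph has at most $2^h$ vertices. Then the vertices can be colored with $4h$ colors so that every monochromatic component lies in a ball of radius $h$.
\end{lemma}

\begin{proof}
Let $B(x,j)$ be the ball of radius $j$ around $x$. For each $0\le j<h$ we run four independent rounds of Lemma \ref{order} with $I(x)=B(x,j)$ and $J(x)=B(x,j+1)$. In each round the order is given by independent uniform labels from $[0,1]$.

The product of the $h$ ratios $|B(x,j)|/|B(x,j+1)|$ is $1/|B(x,h)|\ge2^{-h}$, so their sum is at least $h/2$. Hence $x$ is never settled with probability at most $e^{-2h}$. This event depends only on the labels in $B(x,h)$, so it is mutually independent of the corresponding events for the vertices outside $B(x,2h)$. As $e\cdot e^{-2h}\cdot2^h<1$, the Lov\'asz local lemma gives an outcome in which every vertex is settled in some round. Color each vertex by the first such round.
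\end{proof}

Let $k$ and $\lambda$ be positive integers and $0\le j<k$. Delete from $\Z$ the numbers congruent to one of $j\lambda,\dots,j\lambda+\lambda-1$ modulo $k\lambda$. The remaining numbers form maximal intervals, and we call a product of $q$ such intervals a \textit{$j$-box} of $\Z^q$.

\begin{lemma}\label{boxes}
Two points of the same $j$-box have $\ell_\infty$-distance less than $k\lambda$. Points of different $j$-boxes have $\ell_\infty$-distance more than $\lambda$. Every point of $\Z^q$ lies in a $j$-box for at least $k-q$ values of $j$.
\end{lemma}

\begin{proof}
The first two statements follow from the definition. For the third, note that each coordinate of the point is deleted for exactly one $j$.
\end{proof}

In the rest of the paper, $s=r-t+1$.

\begin{defin}
Let $T_m$ be the set of vectors in $\Z^m$ with non-negative coordinates summing to $r$. Its elements are called \emph{types}. A set $Y\subseteq T_m$ is \emph{$K$-confined} if there is a set $A\subseteq[m]$ with $|A|\le m/K$ such that $\sum_{b\notin A}x_b\le t/2$ for every $x\in Y$. A coloring of $T_m$ is \emph{$K$-good} if all its monochromatic $2s$-components are $K$-confined.
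\end{defin}

\begin{lemma}\label{reduce}
If some $T_m$ has a $K$-good coloring with at most $c$ colors, then $R^c(B^r_tP_n)\ge Kn/3$ for large $n$.
\end{lemma}

\begin{proof}
Take disjoint sets $V_1,\dots,V_m$ of size $\lfloor K(n-t)/(2m)\rfloor$. Give each $r$-subset $H$ of their union the color of its type $(|H\cap V_1|,\dots,|H\cap V_m|)$.

Suppose there is a monochromatic member of $B^r_tP_n$. Its consecutive hyperedges share at least $t-1=r-s$ vertices, so their types are $2s$-adjacent. Thus all its types lie in one monochromatic $2s$-component. Let $A$ be the set confining this component, and let $W=\bigcup_{b\in A}V_b$. Each hyperedge of the path has at most $t/2$ vertices outside $W$, so each window has at least $t/2$ vertices in $W$. There are $\lfloor n/t\rfloor$ disjoint windows, hence $|W|>(n-t)/2$. This contradicts $|A|\le m/K$.

Finally, the number of vertices is at least $K(n-t)/2-m\ge Kn/3$.
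\end{proof}

\section{Colorings of lattice points}\label{latt}

\subsection{From a random set to a coloring}

Suppose that a random subset $U$ of a finite set $V$ always has small components, and contains each point with probability at least $p$. Then $O(p^{-1}\log|V|)$ independent copies of $U$ cover $V$, which gives a coloring with small monochromatic components. For $V=T_m$ the factor $\log|V|$ is too large, as it exceeds $r$ in our application. Our main lemma replaces it by a power of its logarithm.

\begin{lemma}\label{round}
There is an absolute constant $\kappa$ with the following property. Let $V\subseteq\Z^m$ be finite, and let $U$ be a random subset of $V$ that contains each point with probability at least $p>0$. Let $\lambda\ge1$ and $L\ge100$ be integers with
\[\max\{2m+1,\ \lambda,\ 1/p,\ \log|V|\}\le2^L.\]
Then $V$ has a coloring with at most $\kappa(\lambda L)^8/p$ colors in which every monochromatic $\lambda$-component satisfies one of the following.
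\begin{enumerate}
\item[\textbf{(a)}] It is contained in a $\lambda$-component of some possible value of $U$.
\item[\textbf{(b)}] It lies within $\ell_1$-distance $\kappa(\lambda L)^5$ of a single point of $V$.
\end{enumerate}
\end{lemma}

The plan is to partition $V$ into cells in several ways, using linear maps to a space of low dimension, and to use an independent copy of $U$ in each cell. Some points will remain uncovered. However, within any ball of a suitable radius, these points are concentrated in few cells, and a point of the ball is nearly determined by a small number of its cells. So the uncovered set grows slowly, and Lemma \ref{growth} applies to it.

\begin{proof}
Distances in $\Z^m$ are $\ell_1$-distances. For an integer $\rho$, a ball of radius $\rho$ has at most $(2m+1)^\rho\le2^{L\rho}$ points. Put
\[q=200\lambda L^2,\quad a=(q+1)\lambda,\quad D=4a^2,\quad h=10LD,\quad \ell=\lceil4h\lambda L/p\rceil,\quad M=2^L.\]
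Then $h=O(\lambda^4L^5)$ and
\[2D\le\ell\le10^7\lambda^5L^6/p\le 10^7L^62^{6L}\le2^{7L}.\]

\begin{clm}\label{matrices}
There are $q\times m$ matrices $F_1,\dots,F_\ell$ with entries $\pm1$ such that for every $z\in\Z^m$ with $D<\|z\|_1\le4h\lambda$, fewer than $D$ indices $i$ satisfy $\|F_iz\|_\infty<a$.
\end{clm}

\begin{proof}
Choose all entries independently and uniformly. Fix $z$, and let $Z$ be the square of its inner product with one row. Since $z$ is an integer vector, $\mathbb EZ=\|z\|_2^2\ge\|z\|_1>4a^2$. We also have $\mathbb EZ^2\le3(\mathbb EZ)^2$. By the Paley--Zygmund inequality, $Z\ge a^2$ with probability at least $(3/4)^2/3=3/16$. Thus $\|F_iz\|_\infty<a$ with probability at most $(13/16)^q\le2^{-q/4}$. Summing over $z$ and over the sets of $D$ indices, the claim fails with probability at most
\[2^{4h\lambda L}\,\ell^D\,2^{-qD/4}\le2^{D(40\lambda L^2+7L-50\lambda L^2)}<1.\qedhere\]
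\end{proof}

Fix such matrices, and apply Lemma \ref{boxes} in $\Z^q$ with $k=q+1$. For $x\in V$, let $j_i(x)$ be the least $j$ such that $F_ix$ lies in a $j$-box. The \textit{$i$-cell} of $x$ consists of the points $y\in V$ with $j_i(y)=j_i(x)$ for which $F_iy$ and $F_ix$ lie in the same $j_i(x)$-box. For each $i$, the $i$-cells partition $V$. We regard cells with different indices $i$ as different. Lemma \ref{boxes}, the inequality $\|F_iz\|_\infty\le\|z\|_1$ and Claim \ref{matrices} give two properties.
\begin{enumerate}
\item[(P1)] If $x$ and $y$ are $\lambda$-adjacent and $j_i(x)=j_i(y)$, then they lie in the same $i$-cell.
\item[(P2)] If $\|x-y\|_1\le4h\lambda$ and $x,y$ lie in $D$ common cells, then $\|x-y\|_1\le D$.
\end{enumerate}

For every cell $Q$, take an independent copy $U_Q$ of $U$. Let $X$ be the set of points $x\in V$ such that $x\notin U_Q$ for each of the $\ell$ cells $Q$ containing $x$.

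\begin{clm}\label{sparse}
With positive probability, every ball $B$ of radius $2h\lambda$ with center in $V$ satisfies $|X\cap B|\le2^h$.
\end{clm}

\begin{proof}
Call a sequence of points of $V$ \textit{spread} if each of its terms lies in at least $\ell/2$ cells that contain no earlier term. This property does not depend on the sets $U_Q$. For a fixed spread sequence of length $M$ to lie in $X$, at least $\ell M/2$ different sets $U_Q$ must each miss a prescribed point. This has probability at most $e^{-p\ell M/2}\le e^{-2h\lambda LM}$. There are $|V|\le2^M$ balls, and each contains at most $2^{2h\lambda LM}$ sequences of length $M$. Since
\[2^M(2/e)^{2h\lambda LM}<1,\]
with positive probability no set $X\cap B$ contains a spread sequence of length $M$.

Suppose this happens, and take a maximal spread sequence in $X\cap B$. At most $\ell M\le2^{8L}$ cells contain one of its terms. By maximality, every point of $X\cap B$ lies in more than $\ell/2\ge D$ of these cells. By (P2), the intersection of $B$ with any $D$ cells has diameter at most $D$, so it has at most $2^{LD}$ points. Therefore
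\[|X\cap B|\le(2^{8L})^D\,2^{LD}\le2^h.\qedhere\]
\end{proof}

Fix an outcome as in Claim \ref{sparse}. For $x\notin X$, choose an index $i$ such that $x\in U_Q$, where $Q$ is the $i$-cell of $x$, and give $x$ the color $(i,j_i(x))$. By (P1), a $\lambda$-component of color $(i,j)$ stays in a single $i$-cell $Q$. Hence it is a connected subset of $U_Q$, and \textbf{(a)} holds.

By Claim \ref{sparse}, Lemma \ref{growth} applies to the $\lambda$-adjacency graph on $X$. So we can color $X$ with $4h$ new colors such that each monochromatic $\lambda$-component lies within distance $h\lambda=O(\lambda^5L^5)$ of a point of $X$. This gives \textbf{(b)}. In total we used $\ell(q+1)+4h=O(\lambda^6L^8/p)$ colors.
\end{proof}

\subsection{The infinite lattice. Proof of Theorem \ref{lattice}}

Lemma \ref{boxes} with $q=d$ and $k=d+1$ gives a suitable coloring with $d+1$ colors, so we may assume $\lambda\le d$. Let $L=L_0\lceil\log d\rceil$, where $L_0$ is a large absolute constant. Put
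\[w=2d\lambda+\lceil2\kappa(\lambda L)^5\rceil,\qquad T=w+2\lambda+1,\qquad V=\{0,\dots,T\}^d.\]
Apply Lemma \ref{boxes} with $q=d$ and $k=2d$, choose $j$ uniformly at random, and let $U$ be the set of points of $V$ that lie in a $j$-box. The hypotheses of Lemma \ref{round} hold with $p=1/2$ if $L_0$ is large enough. We obtain a coloring of $V$ with $O((\lambda\log d)^8)$ colors such that each coordinate varies by at most $w$ on every monochromatic $\lambda$-component.

Map $\Z^d$ to $V$ by replacing each coordinate with its distance from $2T\Z$, and give every point the color of its image. This map does not increase distances, so it sends each monochromatic $\lambda$-component $Y$ of $\Z^d$ into one of $V$. Suppose some coordinate varies by at least $2T$ on $Y$. It changes in steps of at most $\lambda$, so it comes within $\lambda$ of both an even and an odd multiple of $T$. Then it varies by at least $T-2\lambda>w$ on the image of $Y$, a contradiction. Hence $Y$ has diameter less than $2dT$. \qed

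\section{Lower bounds}\label{low}

By Lemma \ref{reduce}, we need $K$-good colorings with not many more than $K^s$ colors. We use Lemma \ref{round} when $r$ is large compared to $K$, and polynomials otherwise.

\subsection{Large uniformity. The case $K<r^{11}$}

We first construct the random set.

\begin{lemma}\label{frac}
Let $K\ge2$ be an integer and $m=2rK$. There is a random subset $U$ of $T_m$ that contains each type with probability at least $(16K)^{-s}$, and whose $2s$-components are always $K$-confined.
\end{lemma}

\begin{proof}
Let $\Omega$ be the family of $2r$-element subsets of $[m]$. For a type $x$, let
\[\cN_j(x)=\Big\{A\in\Omega:\ \sum_{b\notin A}x_b\le js\Big\}.\]
Any two types have the same coordinate sum. So if $x$ and $y$ are $2s$-adjacent, then their sums over any set of coordinates differ by at most $s$, and $\cN_j(x)\subseteq\cN_{j+1}(y)$.

Let $w=\lfloor t/(2s)\rfloor+1$, and choose $j\in\{0,\dots,w-1\}$ uniformly at random. Let $U$ be the set of settled types in Lemma \ref{order}, applied with $I(x)=\cN_j(x)$ and $J(x)=\cN_{j+1}(x)$. As $js\le t/2$ and $2r=m/K$, every $2s$-component of $U$ is $K$-confined. By the inequality of arithmetic and geometric means,
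\begin{equation}\label{amgm}
\mathbb P(x\in U)=\frac1w\sum_{j=0}^{w-1}\frac{|\cN_j(x)|}{|\cN_{j+1}(x)|}\ge\left(\frac{|\cN_0(x)|}{|\cN_w(x)|}\right)^{1/w}.
\end{equation}

Let $S$ be the support of $x$. Then $|S|\le r$, and $\cN_0(x)$ consists of the members of $\Omega$ containing $S$. Every member of $\cN_w(x)$ contains a set $S'\subseteq S$ with $|S\setminus S'|\le ws$, and there are at most $2^r$ such sets $S'$. Among the members of $\Omega$ containing $i<r$ given elements, the proportion containing one more given element is $(2r-i)/(m-i)\ge1/(2K)$. Hence
\[|\cN_w(x)|\le2^r(2K)^{ws}|\cN_0(x)|.\]
Since $ws\ge s$ and $ws>t/2$, we have $r<s+t<3ws$. So the right-hand side of (\ref{amgm}) is at least $2^{-3s}(2K)^{-s}=(16K)^{-s}$.
\end{proof}

\begin{proposition}\label{largeu}
If $K$ is an integer with $2\le K<r^{11}$, then $T_{2rK}$ has a $K$-good coloring with $O\big(s^{16}(16K)^s\log^8r\big)$ colors.
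\end{proposition}

\begin{proof}
Let $m=2rK$, $V=T_m$, $\lambda=2s$, $p=(16K)^{-s}$ and $L=100s\lceil\log(rK)\rceil$, and take $U$ from Lemma \ref{frac}. Since $|V|\le m^r$, the hypotheses of Lemma \ref{round} hold. As $L=O(s\log r)$, it is enough to use $O((sL)^8/p)$ colors.

\textbf{Case 1.} $t\ge\kappa(\lambda L)^5$. Take the coloring given by Lemma \ref{round}. The components satisfying \textbf{(a)} are $K$-confined by Lemma \ref{frac}. A component satisfying \textbf{(b)} lies within distance $t$ of a type $z$. Let $A$ be the support of $z$. Then $|A|\le r\le m/K$, and every $x$ in the component satisfies $\sum_{b\notin A}x_b\le\|x-z\|_1/2\le t/2$.

\textbf{Case 2.} $t<\kappa(\lambda L)^5$. Then $\log|V|\le rL<(s+t)L=O((sL)^6)$. By the union bound, $O((sL)^6/p)$ independent copies of $U$ cover $V$ with positive probability. Color each type by the first copy containing it.
\end{proof}

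\subsection{Small uniformity. The case $K\ge r^{11}$}

Here we adapt the classical coloring of an affine plane by directions, replacing lines with graphs of polynomials. Some care is needed, since a hyperedge may contain several points of a vertical line.

\begin{proposition}\label{smallu}
If $K\ge r^{11}$ is a power of two, then $T_{K^2}$ has a $K$-good coloring with at most $20s(2s+1)K^s$ colors.
\end{proposition}

\begin{proof}
Let $m=K^2$ and $\ell=20s$. A \textit{column} is a set $\{u\}\times\F_K$ in the plane $\F_K^2$. Given bijections $\varphi_1,\dots,\varphi_\ell:[m]\to\F_K^2$ and a set $S\subseteq[m]$, let $d_i(S)$ be $|S|$ minus the number of columns meeting $\varphi_i(S)$.

\begin{clm}\label{expand}
The bijections can be chosen so that $\sum_{i=1}^\ell d_i(S)\le5|S|$ whenever $|S|\le r$.
\end{clm}

\begin{proof}
Choose them independently and uniformly. For a set $S$ of size $k\le r$, reveal the $\ell k$ images of its elements one at a time. Whatever happened before, the next image falls in a column already used by the same bijection with probability at most $r/K$. The sum in the claim counts these events. As $e\ell r/5\le11r^2\le r^6$, the claim fails with probability at most
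\[\sum_{k=1}^rK^{2k}\binom{\ell k}{5k}\left(\frac rK\right)^{5k}\le\sum_{k\ge1}\left(\frac{r^{30}}{K^3}\right)^k<1.\qedhere\]
\end{proof}

Through $\varphi_i$, a type $x$ assigns weights to the points of the plane. Call a point \textit{dominant} if it carries more than half of the weight of its column, and let $P_i(x)$ be the set of dominant points. Let $e_i(x)$ be the total weight remaining after a heaviest point is removed from each column. The points that are not dominant have total weight at most $2e_i(x)$.

With $S_k=\{b:x_b\ge k\}$, we have $e_i(x)=\sum_{k\ge1}d_i(S_k)$ and $\sum_{k\ge1}|S_k|=r$. By Claim \ref{expand}, $\sum_ie_i(x)\le5r\le5st$. So we can choose $i=i(x)$ with $e_i(x)\le t/4$. Then the weight outside $P_i(x)$ is at most $t/2$.

Let $k=|P_i(x)|$. The points of $P_i(x)$ lie in different columns, so they lie on the graph of a unique polynomial $f_x$ of degree less than $k$. The color of $x$ records the index $i$, the residue of $k$ modulo $2s+1$, and the coefficients of $f_x$ in degrees $k-1,\dots,k-s$. Coefficients in negative degrees are taken to be zero.

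Let $x$ and $y$ be $2s$-adjacent types of the same color. Changing one weight by $1$ cannot replace the dominant point of a column by a different one, so it adds or removes at most one dominant point. Hence $|P_i(x)\triangle P_i(y)|\le2s$. The sizes of these two sets are congruent modulo $2s+1$, so both are equal to some $k$, and the sets share at least $k-s$ points. The polynomial $f_x-f_y$ has no term of degree $k-s$ or more, and it has at least $k-s$ roots. Thus $f_x=f_y$.

So $i$ and $f_x$ are constant on each monochromatic $2s$-component. The preimage of the graph of $f_x$ under $\varphi_i$ has $K=m/K$ elements and confines the component.
\end{proof}

\subsection{Proof of Theorem \ref{main} (i) and (ii)}

By Propositions \ref{largeu} and \ref{smallu}, there is an absolute constant $\kappa'$ such that for every power of two $K\ge2$ there is a $K$-good coloring with at most $(\kappa'K)^s\log^8r$ colors. If $K\ge r^{11}$, then $(\kappa'K)^s$ colors suffice. Put $\gamma=1/(6\kappa')$.

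For \textbf{(i)}, let $y=(c/\log^8r)^{1/s}$. If $y<2\kappa'$, then the trivial bound $R^c(B^r_tP_n)\ge n$ is enough. Otherwise let $K$ be the largest power of two with $K\le y/\kappa'$. There is a $K$-good coloring with at most $c$ colors, so Lemma \ref{reduce} gives $R^c(B^r_tP_n)\ge Kn/3\ge\gamma yn$.

For \textbf{(ii)}, use $y=c^{1/s}$ instead, and note that $K\ge y/(2\kappa')\ge r^{11}$. \qed

\section{Upper bounds}\label{upp}

\subsection{Proof of Theorem \ref{main} (iii)}

For a $j$-graph $\cG$, let $\partial\cG$ be the family of $(j-1)$-sets contained in its hyperedges. The next lemma is a form of Kalai's conjecture on tight trees for the case of paths. We claim no novelty for it. Counting orderings in this way is, as we recall it, the idea behind the recent proof of the Erd\H os--S\'os conjecture, and a related argument with cyclic orderings is applied to tight paths in \cite{fjkmv}.

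\begin{lemma}\label{kalai}
Let $j\ge2$ and $k\ge1$. If a $j$-graph $\cG$ satisfies $j|\cG|>(k-1)|\partial\cG|$, then it contains a tight path with $k$ hyperedges.
\end{lemma}

\begin{proof}
Let $\Pi$ be the set of orderings $\pi=(v_1,\dots,v_N)$ of the vertices with $\{v_1,\dots,v_{j-1}\}\in\partial\cG$. Let $Z_a$ be the set of pairs $(\pi,i)$ with $i\ge j$ such that $\{v_1,\dots,v_{j-1},v_i\}\in\cG$, and $\{v_1,\dots,v_i\}$ contains a tight path with $a$ hyperedges ending in $v_1,\dots,v_{j-1}$, in this order. For $a=1$ the second condition follows from the first. Hence
\[|Z_1|=j!\,(N-j+1)!\,|\cG|,\qquad|\Pi|=(j-1)!\,(N-j+1)!\,|\partial\cG|.\]

For each $\pi$, discard from $Z_a$ the pair with the smallest $i$, if there is one. For a remaining pair $(\pi,i)$, the path can be chosen inside $\{v_1,\dots,v_{i-1}\}$, so we can append $v_i$ to it. Form $\pi'$ by putting $v_2,\dots,v_{j-1},v_i$ in the first $j-1$ places and $v_1$ in place $i$. Then $(\pi',i)\in Z_{a+1}$, and this map is injective. Thus $|Z_{a+1}|\ge|Z_a|-|\Pi|$, which gives $|Z_k|\ge|Z_1|-(k-1)|\Pi|>0$.
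\end{proof}

Consider a $c$-coloring of $\cK_N^r$ and take its largest color class. As long as some $t$-set lies in at least one but fewer than $s$ of its hyperedges, delete those hyperedges. We delete at most $(s-1)\binom Nt=o(N^r)$ hyperedges; note that this number is zero if $t=r$. Let $\cH$ be the remaining $r$-graph.

Let $\cG_j$ be the family of $j$-sets contained in a hyperedge of $\cH$, and let $\mu_j=|\cG_j|/\binom Nj$. The product of the $s$ ratios $\mu_j/\mu_{j-1}$ with $t\le j\le r$ is at least $\mu_r\ge1/c-o(1)$. So for some such $j$,
\[\frac{j|\cG_j|}{|\partial\cG_j|}=(N-j+1)\frac{\mu_j}{\mu_{j-1}}\ge(c^{-1/s}-o(1))N.\]
By Lemma \ref{kalai}, $\cG_j$ contains a tight path with at least $(c^{-1/s}-o(1))N$ vertices.

Every set of $t$ consecutive vertices of this path lies in at least $s$ hyperedges of $\cH$. Every hyperedge contains at most $s$ of these sets, because any $s+1$ of them cover at least $t+s>r$ vertices. As in \cite{gmov}, Hall's theorem assigns distinct hyperedges to them. This gives a monochromatic $t$-tight Berge path with the same vertex sequence, and \textbf{(iii)} follows. \qed

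\subsection{Tight cycles. Proof of Corollary \ref{tight}}

The first inequality is Theorem \ref{main} \textbf{(i)} with $t=r$, and the second is trivial. For the third we use the following theorem from \cite{abcm}. Let $r\ge3$ and $\delta>0$, and let $N$ be large enough. Then for every $\alpha\in[0,1]$, every $r$-graph on $N$ vertices with at least $(\alpha+\delta)\binom Nr$ hyperedges contains a tight cycle of each length at most $\alpha N$ that is divisible by $r$. Apply this to the largest color class with $\alpha=1/c-\delta$, and let $\delta$ tend to $0$. \qed

\section{Concluding remarks}

We have not tried to optimize the exponent $8$, and we do not know whether the logarithmic factor in Theorem \ref{main} \textbf{(i)} is needed at all. Our lower bound gives nothing when $c$ is fixed and $r$ tends to infinity. Is it true that for every $c$ and $\varepsilon>0$, we have $R^c(P_n^r)\le(1+\varepsilon)n$ once $r$, and then $n$, is large enough? If so, Corollary \ref{tight} shows that $r$ has to be at least exponential in $c^{1/8}$, even for $\varepsilon=1$. The analogous question for Theorem \ref{lattice} is whether the number of colors must tend to infinity with $d$ when $\lambda=2$.

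\begin{thebibliography}{99}

\bibitem{abcm} P. Allen, J. B\"ottcher, O. Cooley, R. Mycroft. Tight cycles and regular slices in dense hypergraphs. \textit{J. Combin. Theory Ser. A} 149 (2017).

\bibitem{afl} N. Alon, P. Frankl, L. Lov\'asz. The chromatic number of Kneser hypergraphs. \textit{Trans. Amer. Math. Soc.} 298 (1986).

\bibitem{agy} M. Axenovich, A. Gy\'arf\'as. A note on Ramsey numbers for Berge-$G$ hypergraphs. arXiv:1807.10062.

\bibitem{ckr} G. Calinescu, H. Karloff, Y. Rabani. Approximation algorithms for the 0-extension problem. \textit{SIAM J. Comput.} 34 (2005).

\bibitem{dgs} P. Dorbec, S. Gravier, G. N. S\'ark\"ozy. Monochromatic Hamiltonian $t$-tight Berge-cycles in hypergraphs. \textit{J. Graph Theory} 59 (2008).

\bibitem{ds} A. Dranishnikov, M. Sapir. On the dimension growth of groups. \textit{J. Algebra} 347 (2011); see also arXiv:1008.3868.

\bibitem{fg} Z. F\"uredi, A. Gy\'arf\'as. Covering $t$-element sets by partitions. \textit{European J. Combin.} 12 (1991).

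\bibitem{fjkmv} Z. F\"uredi, T. Jiang, A. Kostochka, D. Mubayi, J. Verstra\"ete. Tight paths in convex geometric hypergraphs. \textit{Adv. Comb.} (2020).

\bibitem{g} D. Gerbner. On Berge-Ramsey problems. arXiv:1906.02465.

\bibitem{gmov} D. Gerbner, A. Methuku, G. Omidi, M. Vizer. Ramsey problems for Berge hypergraphs. arXiv:1808.10434.

\bibitem{glss} A. Gy\'arf\'as, J. Lehel, G. N. S\'ark\"ozy, R. H. Schelp. Monochromatic Hamiltonian Berge-cycles in colored complete uniform hypergraphs. \textit{J. Combin. Theory Ser. B} 98 (2008).

\bibitem{gs} A. Gy\'arf\'as, G. N. S\'ark\"ozy. The 3-colour Ramsey number of a 3-uniform Berge cycle. \textit{Combin. Probab. Comput.} 20 (2011).

\bibitem{gkl} E. Gy\H ori, G. Y. Katona, N. Lemons. Hypergraph extensions of the Erd\H os--Gallai theorem. \textit{European J. Combin.} 58 (2016).

\bibitem{h} P. Haxell, T. \L uczak, Y. Peng, V. R\"odl, A. Ruci\'nski, J. Skokan. The Ramsey number for 3-uniform tight hypergraph cycles. \textit{Combin. Probab. Comput.} 18 (2009).

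\bibitem{kl} R. Krauthgamer, J. R. Lee. The intrinsic dimensionality of graphs. \textit{Combinatorica} 27 (2007).

\bibitem{ls} N. Linial, M. Saks. Low diameter graph decompositions. \textit{Combinatorica} 13 (1993).

\bibitem{lp} A. Lo, V. Pfenninger. The Ramsey number for 4-uniform tight cycles. \textit{SIAM J. Discrete Math.} 39 (2025).

\bibitem{o} G. R. Omidi. A proof for a conjecture of Gy\'arf\'as, Lehel, S\'ark\"ozy and Schelp on Berge-cycles. arXiv:1404.3385.

\bibitem{p} D. P\'alv\"olgyi. Exponential lower bound for Berge-Ramsey problems. arXiv:1906.04288.

\bibitem{pf} V. Pfenninger. On $k$-uniform tight cycles: the Ramsey number for $C_{kn}^{(k)}$ and an approximate Lehel's conjecture. arXiv:2406.14468.

\bibitem{stwz} N. Salia, C. Tompkins, Z. Wang, O. Zamora. Ramsey numbers of Berge-hypergraphs and related structures. arXiv:1808.09863.

\end{thebibliography}

\end{document}
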